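\documentclass[pre,twocolumn,amsfonts,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact synchronization threshold of bipolar populations on sparse random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kuramoto oscillators with natural frequencies $+1$ and $-1$ placed at random on the giant component of a sparse random network. The degree distribution only needs a weak moment condition and a positive fraction of nodes of degree one, so Erd\H{o}s-R\'enyi and scale-free networks are included. Although the number of cycles grows linearly with the size $N$, we prove that the minimum coupling for global synchronization is given, with probability tending to one, by an exact formula. It equals the largest frequency imbalance across a link whose removal disconnects the network. Its value is $(\log N-\frac32\log\log N)/\gamma$ up to fluctuations of order one, with an explicit constant $\gamma$. It follows that the cut criterion and the linear power-flow criterion are both exact on these networks, whereas the estimate based on clusters of equal frequency is too small by a factor that we calculate.
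\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

Many natural and technological networks work only if their units agree on a common rhythm, and a basic question is how strong the interaction must be for this agreement to be possible \cite{arenas}. The usual setting is the Kuramoto model \cite{kuramoto},
\begin{equation}
\label{kuramoto}
\dot\varphi_i=\omega_i+\sigma\sum_j a_{ij}\sin(\varphi_j-\varphi_i),
\end{equation}
with phases $\varphi_i$, natural frequencies $\omega_i$, adjacency matrix $a_{ij}$ and coupling $\sigma$. We are interested in the smallest coupling $\sigma_c$ at which all the phases can lock. This is the relevant threshold for a power grid, where no generator or load may be left behind. It is known explicitly for chains \cite{strogatz} and trees \cite{dekker}, where conservation fixes the flow on every link. In other networks each cycle adds a nonlinear constraint.

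Buzna, Lozano and D\'{\i}az-Guilera \cite{buzna} considered bipolar populations, $\omega_i=\pm1$, and proposed the estimate
\begin{equation}
\label{cluster}
\sigma_{\rm cl}=\max_A\frac{N_A}{L_A}.
\end{equation}
Here $A$ runs over the clusters of equal frequency, $N_A$ is the number of nodes in $A$ and $L_A$ is the number of links leaving it. In Ref.~\cite{lozano} they extended the maximum to all nonempty proper subsets,
\begin{equation}
\label{cut}
\sigma_{\rm cut}=\max_A\frac{|\Omega_A-\bar\omega N_A|}{L_A},\qquad \Omega_A=\sum_{i\in A}\omega_i,
\end{equation}
where $\bar\omega$ is the mean frequency. This is a lower bound on $\sigma_c$, and its accuracy was supported by simulations. D\"orfler, Chertkov and Bullo \cite{dcb} proposed instead the largest flow of the linearized equations,
\begin{equation}
\label{lin}
\sigma_{\rm lin}=\max_{a_{ij}>0}|({\cal L}^+\omega)_i-({\cal L}^+\omega)_j|,
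\end{equation}
where ${\cal L}^+$ is the pseudoinverse of the Laplacian ${\cal L}$. They proved their criterion in special cases and showed that it can fail. From statistical tests they concluded that it is correct for almost all networks.

Rigorous criteria for general networks contain a correction to Eq.~(\ref{lin}). In Ref.~\cite{jafarpour} it is a factor that depends on the norm of a projection matrix. In Refs.~\cite{hartmann,bacic} it is an error term, evaluated for each instance, that collects the nonlinear effects of the whole network. Ref.~\cite{bacic} observes that its bound is exact in a test grid whose most loaded line is a bridge, that is, a link lying on no cycle. For large random networks, thresholds have been obtained from graphon limits \cite{bramburger}, which require growing degrees, and from a mean-field approximation \cite{wieland}. To our knowledge, $\sigma_c$ has not been determined rigorously for Erd\H{o}s-R\'enyi or scale-free networks of fixed mean degree.

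Here we determine it for random networks with leaves. We prove that the equalities $\sigma_c=\sigma_{\rm cut}=\sigma_{\rm lin}$ hold with probability tending to one, and we calculate the common value up to bounded fluctuations. The difficulty is that some links on cycles also carry flows comparable to $\sigma_c$, so the sine cannot be linearized there. We have to show that none of these links saturates before a bridge does.

The paper proceeds as follows. Section~\ref{sec2} defines the ensemble. Section~\ref{sec3} treats a single dangling tree, and Sect.~\ref{sec4} counts such trees and other weakly attached groups in the network. Section~\ref{sec5} deals with the links on cycles and arrives at the exact threshold. Conclusions are drawn in Sect.~\ref{sec6}.

\section{Dynamical model and network ensemble}
\label{sec2}

We take an even number $N$ of nodes and draw their degrees $k_i$ independently from a fixed distribution $p_k$ of mean $\bar k$, conditioned on $D=\sum_ik_i$ being even. Node $i$ receives $k_i$ stubs, the stubs are paired uniformly at random, and $a_{ij}$ counts the links between $i$ and $j$. We assume that, for some $\epsilon_0>0$,
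\begin{equation}
\label{assume}
p_1>0,\quad \sum_kk(k-2)p_k>0,\quad \sum_kk^{1+\epsilon_0}p_k<\infty.
\end{equation}
The second condition is the one for a giant component, and that sum may be infinite. The third allows any power-law exponent above 2.

Independently of the network, a random half of the nodes receives $\omega_i=+1$ and the other half $\omega_i=-1$. We consider Eq.~(\ref{kuramoto}) on the largest component ${\cal G}$, whose mean frequency is $\bar\omega$. In the frame rotating at this frequency, a synchronized state is a solution of
\begin{equation}
\label{locked}
\sum_ja_{ij}\sin(\varphi_i-\varphi_j)=(\omega_i-\bar\omega)/\sigma .
\end{equation}

The degree distribution will enter through one number. Let $q_j=(j+1)p_{j+1}/\bar k$ and $g(z)=\sum_jq_jz^j$. By Eq.~(\ref{assume}), $g$ has a fixed point $\xi\in(0,1)$, and $g(z)<z$ on $(\xi,1)$. We define $R>1$ and $\gamma>0$ by
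\begin{equation}
\label{gamma}
\cosh\gamma=R=\max_{0<z<1}\frac{z}{g(z)},
\end{equation}
and call the maximizer $z_*$.

Throughout, $N$ is large and ``w.h.p.'' means with probability tending to one. The positive constants $c,C$ depend only on the degree distribution and may change from line to line. A {\em group} is a connected set of nodes. The {\em volume} of a set is $v(A)=\sum_{i\in A}k_i$, and $I_A$ is its number of internal links.

We use two known facts on uniform pairings of a degree sequence with empirical distribution $p_k'$. Put $\Delta=\sum_kk|p'_k-p_k|$.
\begin{enumerate}
\item If $\Delta\to0$, the fractions of nodes, links and leaves that lie in ${\cal G}$ converge in probability to a constant $\rho>0$, to $1-\xi^2$ and to $1-\xi$. Every other component has $o(N)$ nodes (Theorem 2.3 and Remark 2.6 of Ref.~\cite{janson}).
\item For each $\eta>0$ there is $\zeta>0$ such that, if $\Delta<\zeta$ and $N>1/\zeta$, the largest component has fewer than $(\rho-\eta)N$ nodes with probability at most $e^{-\zeta N}$ (Theorem 2 of Ref.~\cite{bollobas}).
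\end{enumerate}
By the laws of large numbers, including the Marcinkiewicz-Zygmund rate, w.h.p.\ $\Delta=o(1)$ and $|D-\bar kN|\le N^{1-c}$. Expectations over networks will be restricted to this event. On it, any $o(N)$ nodes have volume $o(N)$.

We also need three elementary properties of the frequencies. A prescribed assignment on $m=O(\log N)$ nodes has probability $[1+o(1)]2^{-m}$. Any event is at most $\sqrt{2N}$ times more probable than it is for independent fair signs. Finally, $|\bar\omega|\le N^{-1/2}\log N$ w.h.p.

\section{Analytical approach for dangling trees}
\label{sec3}

Let $A$ be one side of a bridge of ${\cal G}$. Summing Eq.~(\ref{locked}) over $A$ leaves a single sine, so a synchronized state requires
\begin{equation}
\label{bridge}
\sigma\ge\sigma_b=\max_{A:\,L_A=1}|\Omega_A-\bar\omega N_A|.
\end{equation}
The smaller side of a bridge is typically a tree, and we first ask how large its imbalance can be.

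A {\em pattern} is a rooted ordered tree in which each node has one incoming stub and some number $j\ge0$ of outgoing stubs. An outgoing stub either leads to a child or is left {\em free}. The weight $w$ of a pattern is the product of $q_j$ over its nodes. Without free stubs, $w$ is the probability that a branching process with offspring law $q$ produces this tree.

We use the classical change of measure $\hat q_j=q_jz_*^j/g(z_*)$ \cite{kennedy}. This law has mean one, because $z_*$ maximizes $z/g(z)$. It has finite variance, because $z_*<1$. A pattern with $m$ nodes and $r$ free stubs has $\sum j=m-1+r$, and therefore
\begin{equation}
\label{tilt}
w=z_*^{1-r}R^{-m}\prod\hat q_j .
\end{equation}

Now take $r=0$ and give the nodes independent fair signs with sum $\Omega$. Call this law $P$. Let $\hat P$ be the law with offspring distribution $\hat q$ and sign probabilities $e^{\pm\gamma}/2R$. The powers of $R$ cancel, and for each finite signed tree
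\begin{equation}
\label{tilt2}
P=z_*e^{-\gamma\Omega}\hat P.
\end{equation}
Let $d$ be the greatest common divisor of the support of $\hat q$. Under $\hat P$ the possible sizes satisfy $m\equiv1\pmod d$, and their probabilities are asymptotic to $Cm^{-3/2}$ \cite{otter}. Moreover, $\Omega$ is the position at time $m$ of an independent random walk with drift $\tanh\gamma$.

Let $Q$ be a large integer. The event $\Omega=Q$ requires $m\ge Q$, and the expected number of visits of the walk to $Q$ is bounded. Hence $\hat P(\Omega=Q)\le CQ^{-3/2}$. Conversely, with probability at least $1/2$ the walk reaches $Q+d$ before time $CQ$. It then lies in $[Q,Q+2d]$ at the next possible value of $m$. With Eq.~(\ref{tilt2}), these observations give
\begin{equation}
\label{tail}
\begin{split}
P(m<\infty,\ \Omega\ge Q)&\le CQ^{-3/2}e^{-\gamma Q},\\
P(m\le CQ,\ \Omega\ge Q)&\ge cQ^{-3/2}e^{-\gamma Q}.
\end{split}
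\end{equation}

\section{Weakly attached groups in random networks}
\label{sec4}

A group $A$ with $L_A=L\ge1$ and $I_A=N_A-1+n$ has a spanning tree rooted at a stub that leaves $A$. It is thus a copy of a pattern with $r=L-1+2n$ free stubs, of which $n$ pairs are joined to each other.

To count copies of a pattern with $m$ nodes and volume $v$, we choose the nodes and their incoming stubs. On average this gives at most $2(\bar kN)^mw$ possibilities, where the factor 2 covers the parity condition. The prescribed $m-1+n$ links are present with probability at most $D_v^{-(m-1+n)}$, where $D_v=\bar kN-N^{1-c}-v$. The expected number of copies, with the $n$ pairs specified, is therefore at most
\begin{equation}
\label{copies}
2\bar kN\,w\,(\bar kN/D_v)^{v}D_v^{-n}.
\end{equation}
For $v=O(\log N)$ and $n=0$ the same count gives $[1+o(1)]\bar kNw$, and it gives the product of two such expressions for two disjoint copies. We draw four consequences.

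\medskip\noindent
a) {\em Large groups are well attached.} We show that there are constants $h,K>0$ such that, with $\ell=K\log N$, w.h.p.\ every group in ${\cal G}$ satisfies
\begin{equation}
\label{expand}
L_A\ge h\,v(A)\quad\text{if}\quad \ell<v(A)\le\tfrac34v({\cal G}).
\end{equation}
For Erd\H{o}s-R\'enyi networks this is known from the study of random walks \cite{fountoulakis,bkw}.

Since $g(z_*)<z_*$, we can choose $z_1>1$ and $z_2>0$ with $z_1g(z_*)\le z_*/z_1-z_2$. The sum of $wz_1^vz_2^r$ over patterns of bounded height is obtained by iterating $H\mapsto z_1g(z_1(H+z_2))$ from $H=0$. By induction it never exceeds $z_*/z_1-z_2$, so
\begin{equation}
\label{gf}
\sum_{\rm patterns}wz_1^vz_2^r\le1.
\end{equation}
The $n$ pairs can be specified in at most $2^rv^n$ ways. For a small constant $\epsilon$ and $v\le\epsilon N$, the expected number of groups with volume $v$ and $L$ outgoing links is then at most
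\[
CN\Big(\frac{\bar kN}{z_1D_v}\Big)^{v}\sum_n\Big(\frac2{z_2}\Big)^{L+2n}\Big(\frac v{D_v}\Big)^n\le CNe^{-cv+CL}.
\]
The sum over $v>\ell$ and $L<hv$ tends to zero if $h$ is small and $K$ is large.

If $\epsilon N<v(A)\le\frac34v({\cal G})$, both $A$ and ${\cal G}\setminus A$ have at least $3\eta N$ nodes, for some constant $\eta>0$. Cutting them apart leaves no component with $(\rho-\eta)N$ nodes. As in Ref.~\cite{luczak}, this cannot be done with few links. Indeed, deleting $j=\lfloor h'N\rfloor$ random links leaves a uniform pairing of the remaining stubs, with $\Delta<\zeta$ if $h'$ is small. By fact 2, the probability that {\em some} set of $j$ links has this effect is at most $\binom{D/2}{j}e^{-\zeta N}$, which tends to zero for small $h'$. After decreasing $h$, this proves Eq.~(\ref{expand}).

We call a group {\em small} if $v(A)\le\ell$. Splitting into components shows that every $S\subset{\cal G}$ with $v(S)\le\frac34v({\cal G})$ has $L_S\ge v(S)/\ell$. Write $\|u\|^2=\sum_ik_iu_i^2$, and let $\nabla_eu$ be the difference of $u$ across a link $e$. Cheeger's inequality \cite{chung} then gives
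\begin{equation}
\label{poincare}
\|u\|^2\le2\ell^2\sum_e|\nabla_eu|^2\quad\text{if}\quad\sum_ik_iu_i=0.
\end{equation}

\medskip\noindent
b) {\em Imbalance of small groups.} Closing the $r$ free stubs of a pattern of volume at most $\ell$ with leaves gives a tree with at most $\ell$ nodes. Each tree arises from at most $\ell^r$ patterns. By Eq.~(\ref{tilt}), the sum of $wR^m$ over these patterns is at most $(\ell/z_*\hat q_0)^r$. There are at most $\ell^{2n}$ ways to specify the pairs, so Eq.~(\ref{copies}) yields
\begin{equation}
\label{mean}
\Big\langle\sum_AR^{I_A+1}\Big\rangle\le CN(C\ell)^{L-1}(C\ell^4/N)^n,
\end{equation}
where $A$ runs over the small groups with given $L$ and $n$.

Consider now pairs of small groups $A\subseteq A'$ with $L_A=L$ and $L_{A'}=L'$. Given $A'$, there are at most $\ell^L$ choices of $A$, which is determined by the stubs that leave it. The average of $e^{\gamma|\Omega_A|}$ over the frequencies is at most $3R^{N_A}\le3R^{I_A+1}$. We sum Eq.~(\ref{mean}) over $n$ and apply Markov's inequality with a union bound. W.h.p., for all $L,L'\ge1$ simultaneously,
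\begin{equation}
\label{budget}
\sum_{A\subseteq A'}e^{\gamma|\Omega_A|}R^{I_{A'}-I_A}\le N\ell^{2(L+L')}.
\end{equation}
In particular, a weakly attached group of nearly maximal imbalance cannot lie inside a much larger weakly attached group.

\medskip\noindent
c) {\em The most loaded bridge.} Put
\[
Q_N=\big(\log N-\tfrac32\log\log N\big)/\gamma,\qquad Q=\lceil Q_N+t\rceil,
\]
with $t$ fixed. By Eq.~(\ref{expand}), one side of every bridge is small. By Eqs.~(\ref{tail}) and (\ref{copies}), the expected number of small sides that are trees with $|\Omega_A|\ge Q$ is at most $Ce^{-\gamma t}$. Sides containing cycles contribute $O(\ell^4e^{-\gamma Q})=o(1)$, by Eq.~(\ref{mean}) with $n\ge1$.

For the converse, let $X$ count the copies in ${\cal G}$ of signed trees with $r=0$, $m\le CQ$ and $\Omega\ge Q$. Given one copy, or two disjoint ones, we contract each to a leaf and obtain again a uniform pairing. By symmetry among leaves and fact 1, the copies lie in ${\cal G}$ with probability $1-\xi+o(1)$ or $(1-\xi)^2+o(1)$, respectively. Hence $\langle X\rangle\ge ce^{-\gamma t}$, and disjoint pairs contribute $[1+o(1)]\langle X\rangle^2$ to $\langle X^2\rangle$.

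Two distinct overlapping copies in ${\cal G}$ are nested. The outer one consists of the inner one and a pattern with $r=1$, and these patterns have total weight at most $1/z_2$ by Eq.~(\ref{gf}). Overlapping pairs thus contribute at most $C\langle X\rangle$. By Chebyshev's inequality, $X=0$ has probability at most $Ce^{\gamma t}+o(1)$. Since $\bar\omega\ell\to0$, we conclude that
\begin{equation}
\label{sigmab}
\sigma_b=Q_N+O_P(1),
\end{equation}
where $O_P(1)$ denotes a quantity bounded in probability.

\medskip\noindent
d) {\em Clusters of equal frequency.} A small group has constant frequency with probability at most $3\cdot2^{-N_A}$. By Eq.~(\ref{mean}) and Markov's inequality, w.h.p.\ all such groups satisfy $(2R)^{N_A}\le N\ell^{2L_A}$. Each sign occupies a fraction $\frac12+o(1)$ of $v({\cal G})$ w.h.p., so larger clusters have $N_A/L_A\le1/h$.

Conversely, fix $0<\eta<1$ and a possible size $m=(1-\eta)\log N/\log(2R)+O(1)$. Consider trees of $m$ positive nodes that hang from a negative node of ${\cal G}$. Their expected number is of order $Nm^{-3/2}(2R)^{-m}$, which diverges. Two given copies hang from the same node with probability $o(1)$, so the second moment calculation of c) shows that one exists w.h.p. Thus, in probability,
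\begin{equation}
\label{sigmacl}
\sigma_{\rm cl}/\log N\to1/\log(2R).
\end{equation}

\section{Generalization to links on cycles}
\label{sec5}

We now show that condition (\ref{bridge}) is sufficient. Put
\[
\sigma_0=(\log N-2\log\ell)/\gamma,
\]
so that $\sigma_b>\sigma_0$ w.h.p. We consider all $\sigma\ge\sigma_0$ at once and write $\lambda=1/\sigma$. Note that $\lambda\ell\le C$.

In the spirit of the convex formulations of Refs.~\cite{hartmann,bacic}, we replace the sine by an increasing function. Let $f(t)=\sin t$ for $|t|\le\pi/2$ and $f(t)=2t/\pi$ otherwise. The equations
\begin{equation}
\label{convex}
\sum_ja_{ij}f(\varphi_i-\varphi_j)=\lambda(\omega_i-\bar\omega)
\end{equation}
have a solution, unique up to a constant, since they describe the minimum of a function that is strictly convex and coercive modulo constants. Our goal is to prove that $|f(\nabla_e\varphi)|<1$ on every link that is not a bridge.

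We will repeatedly sweep through level sets, a method used for electrical flows on expanders \cite{florescu}. Given a function $u$, a node $x$ and a level $s<u_x$, let $A_s$ be the component of $\{u>s\}$ containing $x$. Let $\partial A_s$ be the set of links leaving it, $L(s)$ their number, and $W(s)=\sum_{e\in\partial A_s}|\nabla_eu|^{-1}$. The Cauchy-Schwarz inequality gives
\begin{equation}
\label{cs}
L(s)^2\le W(s)\sum_{e\in\partial A_s}|\nabla_eu|.
\end{equation}
A link belongs to $\partial A_s$ only when $s$ lies between its two end values. Hence, for any set $J$ of levels,
\begin{equation}
\label{sweep}
\int_JW\,ds\le\Big|\bigcup_{s\in J}\partial A_s\Big|\le\max_{s\in J}v(A_s).
\end{equation}
For $n\ge0$, the $n$th {\em shell} consists of the levels with $2^n\ell<v(A_s)\le2^{n+1}\ell$ and $v(A_s)\le\frac34v({\cal G})$. On it, Eqs.~(\ref{expand}) and (\ref{sweep}) give
\begin{equation}
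\label{shell}
\int\frac WL\,ds\le\frac2h,\qquad\int\frac W{L^2}\,ds\le\frac{2^{1-n}}{h^2\ell}.
\end{equation}

The argument has five steps. In a)--c) we use only Eq.~(\ref{expand}) and the randomness of the frequencies, and show that the phases of an auxiliary system are large only on small groups. Step d) transfers this information to $\varphi$, and step e) excludes saturation.

\medskip\noindent
a) {\em An auxiliary system.} Fix $\delta=\min\{1/5,\,h^2/(300\gamma)\}$, $\alpha=\arcsin(1-\delta)$ and $\kappa=\cos\alpha$. Let $f_0$ equal the sine on $[-\alpha,\alpha]$ and continue with slope $\kappa$ outside. With $\mu=N^{-1/2}$, define $\theta$ by
\begin{equation}
\label{aux}
\sum_ja_{ij}f_0(\theta_i-\theta_j)+\mu k_i\theta_i=\lambda\omega_i.
\end{equation}
By convexity, there is a unique solution for every real right-hand side. It is an odd, continuously differentiable function of that side, with derivative
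\[
G=({\cal L}_\nu+\mu{\cal K})^{-1}.
\]
Here ${\cal K}={\rm diag}(k_i)$, and ${\cal L}_\nu$ is the Laplacian with link weights $\nu_e=f_0'(\nabla_e\theta)\in[\kappa,1]$. The matrix $G$ is symmetric, has positive entries and satisfies $\mu\sum_jG_{ij}k_j=1$.

Take a column $u_i=G_{ix}$. Summing its defining equations over a component of $\{u>s\}$, with $s>0$, shows that the component contains $x$. The flow out of $A_s$ is
\[
\sum_{e\in\partial A_s}\nu_e|\nabla_eu|=\mu\sum_{i\notin A_s}k_iu_i\le1,
\]
so $L^2\le W/\kappa$. We use this to bound $\sum_e|\nabla_eu|=\int L\,ds$. The levels with $A_s$ small contribute at most $\ell/\kappa$. Each of the $O(\log N)$ shells contributes at most $2/(h\kappa)$.

At the remaining levels $v(A_s)>\frac34v({\cal G})$. Since $\mu s\,v(A_s)\le1$, the outflow there is at most $\mu s\,v({\cal G}\setminus A_s)\le\ell L/v(A_s)$. Thus $L\le\ell W/[\kappa v(A_s)]$, and these levels contribute at most $\ell/\kappa$. Altogether,
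\begin{equation}
\label{length}
\sum_e|\nabla_eG_{\cdot x}|\le C\ell
\end{equation}
for all weights in $[\kappa,1]$.

Next, join each node $i$ to a ground node with weight $\mu k_i$. By the matrix-tree theorem \cite{chaiken}, $G_{ij}$ is a ratio of two weighted sums. The numerator runs over spanning forests with two trees, one containing $i$ and $j$ and the other the ground. The denominator runs over spanning trees. Both have nonnegative coefficients and degree at most one in each $\nu_e$, so $|\partial\log G_{ij}/\partial\log\nu_e|\le1$.

Now move one frequency $\omega_x$ continuously to $-\omega_x$. Since $f_0'$ has Lipschitz constant 1, Eq.~(\ref{length}) bounds the total change of all the $\log\nu_e$ by $C\lambda\ell\le C$. Every entry of $G$ therefore stays within a constant factor of its initial value. For a fixed vector $b\ge0$, the resulting change $\Delta_xF$ of $F=\sum_ib_i\theta_i$ is at most $C\lambda(Gb)_x$ in modulus. As the initial matrix $G$ is the same for all $x$,
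\begin{equation}
\label{flip}
\sum_x(\Delta_xF)^2\le C\lambda^2\|Gb\|^2.
\end{equation}

\medskip\noindent
b) {\em Averaging over a group.} A {\em seed} is a group with $\ell<v(A)\le2\ell$, or a single node of degree above $\ell$. For each seed $A$ we construct a probability vector $b$ on $A$, depending only on the network, such that
\begin{equation}
\label{test}
\|Gb\|\le C\quad\text{for all weights in }[\kappa,1].
\end{equation}

Let $\psi=1$ on $A$ and $({\cal L}+\mu{\cal K})\psi=0$ elsewhere. By the maximum principle $0<\psi\le1$, so $\beta=({\cal L}+\mu{\cal K})\psi$ is nonnegative. Put $\Gamma=\sum_i\beta_i=\mu\sum_ik_i\psi_i$. For $0<s<1$, the set $\{\psi>s\}$ is a group containing $A$, with outflow at most $\Gamma$.

If $\{\psi>1/2\}$ has volume above $\frac34v({\cal G})$, then $\Gamma\ge c\sqrt N$. Otherwise Eqs.~(\ref{cs}) and (\ref{shell}) give
\[
\frac12\le\Gamma\int_{1/2}^1\frac W{L^2}\,ds\le\frac{4\Gamma}{h^2\ell}.
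\]
In both cases $\Gamma\ge h^2\ell/8$. Since $N_A\le2\ell$, the set $B=\{i\in A:\beta_i\ge h^2/32\}$ carries at least half of $\Gamma$. We take for $b$ the normalized restriction of $\beta$ to $B$, so that $b\le C\beta/\ell$.

Write ${\cal E}(u)=\sum_e|\nabla_eu|^2+\mu\|u\|^2$. The standard ground-state identity
\[
{\cal E}(u)-\sum_i\frac{\beta_iu_i^2}{\psi_i}=\sum_{e=(i,j)}\psi_i\psi_j\Big(\frac{u_i}{\psi_i}-\frac{u_j}{\psi_j}\Big)^2
\]
shows that $\sum_i\beta_iu_i^2\le{\cal E}(u)$. For $u=Gb$ it follows that
\[
\kappa{\cal E}(u)\le\sum_ib_iu_i\le\Big(\sum_ib_iu_i^2\Big)^{1/2}\le\big[C{\cal E}(u)/\ell\big]^{1/2},
\]
and hence ${\cal E}(u)\le C/\ell$.

Since $\mu\sum_ik_iu_i=1$, the set $S=\{u>s\}$ has at most half the volume of ${\cal G}$ when $s>s_0=2/[\mu v({\cal G})]$. Each of its components meets $B$. Treating small and large components separately gives
\[
v(S)\le L_S/h+C\ell\sum_{i\in S}\beta_i.
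\]
We multiply by $2s$ and integrate, obtaining
\[
\begin{split}
\|u\|^2&\le s_0^2v({\cal G})+\frac1h\sum_e|\nabla_e(u^2)|+C\ell\sum_i\beta_iu_i^2\\
&\le C+C\|u\|\,{\cal E}(u)^{1/2}+C\ell\,{\cal E}(u).
\end{split}
\]
This proves Eq.~(\ref{test}).

\medskip\noindent
c) {\em Large auxiliary phases are localized.} If a function $F$ of independent fair signs satisfies $\sum_x(\Delta_xF)^2\le V$ everywhere, it exceeds its mean by $t$ with probability at most $e^{-t^2/V}$ (Theorem 5.3 of Ref.~\cite{blm}). For the vector $b$ of a seed, $F$ is odd and so has mean zero. By Eqs.~(\ref{flip}) and (\ref{test}), we may take $V=C/\ell^2$. For our balanced signs, $|F|>1/9$ therefore has probability at most $C\sqrt Ne^{-c\ell^2}$.

There are at most $N2^v$ groups of volume $v$, because a group can be explored from one node by recording, for each stub, whether its other end belongs to the group. Thus there are at most $N^C$ seeds. A union bound gives $|F|\le1/9$ for all seeds and all multiples $\lambda$ of $1/N$ in $[0,1/\sigma_0]$. Intermediate values of $\lambda$ are covered by $|d\theta_i/d\lambda|\le1/\mu=\sqrt N$.

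Every group that is not small contains a seed. We conclude that w.h.p., for all $\sigma\ge\sigma_0$, {\em all components of $\{\theta>1/8\}$ and of $\{\theta<-1/8\}$ are small.} The rest of the argument is deterministic.

\medskip\noindent
d) {\em Return to the original coupling.} Call a link {\em heavy} if $|f_0(\nabla_e\theta)|>1-\delta$. Reversing all signs if necessary, a heavy link $e=(x,y)$ has $\theta_x-\theta_y>3/4$ and $\theta_x>3/8$. For $\theta_x-1/4<s<\theta_x$, the level group $A_s$ of $\theta$ is then small and $e\in\partial A_s$. Summing Eq.~(\ref{aux}) over $A_s$ gives
\[
\sum_{e'\in\partial A_s}f_0(|\nabla_{e'}\theta|)\le\lambda\Omega_{A_s}\le\lambda\ell\le C.
\]
It follows that $|\nabla_e\theta|\le C$, $\Omega_{A_s}\ge(1-\delta)\sigma_0$ and $L^2\le CW$. By Eq.~(\ref{sweep}), one of these levels has $L\le C\sqrt\ell$.

The terms with $A=A'$ in Eq.~(\ref{budget}) bound the number of such groups by
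\[
N\ell^{C\sqrt\ell}e^{-\gamma(1-\delta)\sigma_0}=N^{\delta+o(1)}.
\]
There are thus at most $N^{\delta+o(1)}$ heavy links. Also, all differences $\nabla_e\theta$ are bounded, so step c) implies $|\theta_i|\le C\ell$.

Put $u=\varphi-\theta$, and fix the constant in $\varphi$ by $\sum_ik_iu_i=0$. We subtract Eq.~(\ref{aux}) from Eq.~(\ref{convex}), multiply by $u_i$ and sum:
\[
\sum_e[f(\nabla_e\varphi)-f_0(\nabla_e\theta)]\nabla_eu=\sum_i(\mu k_i\theta_i-\lambda\bar\omega)u_i .
\]
The right-hand side is at most $C\ell\|u\|$. A link that is not heavy contributes at least $c|\nabla_eu|^2$ on the left, since secants of $f$ with one end in $[-\alpha,\alpha]$ have slopes bounded away from zero. A heavy link contributes at least $c|\nabla_eu|^2-C$, since $f(t)-2t/\pi$ and $\nabla_e\theta$ are bounded. Equation~(\ref{poincare}) now gives $\|u\|^2\le N^{\delta+o(1)}$.

The set $U=\{|u|>1/8\}$ therefore has volume at most $N^{\delta+o(1)}$. Removing $U$ from a component of $\{\varphi>1/4\}$ leaves at most $1+v(U)$ groups. On each of them $\theta>1/8$, so each is small. Hence {\em all components of $\{\varphi>1/4\}$, and likewise of $\{\varphi<-1/4\}$, have volume at most $N^{2\delta}$.}

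\medskip\noindent
e) {\em No link on a cycle saturates.} Suppose that $e=(x,y)$ is not a bridge and $f(\varphi_x-\varphi_y)\ge1$. Then $\varphi_x-\varphi_y\ge1$, and by symmetry we may assume $\varphi_x\ge1/2$. Consider the level groups $A_s$ of $\varphi$ for $\varphi_x-1/4<s<\varphi_x$. By step d) they have volume at most $N^{2\delta}$, so $|\bar\omega|N_{A_s}\le1$. They also have $e\in\partial A_s$, and thus $L\ge2$.

We sum Eq.~(\ref{convex}) over $A_s$ and subtract the flow on $e$. Since $f(t)\ge2t/\pi$ for $t\ge0$, the phase differences on the other $L-1$ outgoing links add up to at most $\frac\pi2\lambda(\Omega_{A_s}+1-\sigma)$. The Cauchy-Schwarz inequality for these links, with $L\le2(L-1)$, gives
\begin{equation}
\label{key}
L^2\le2\pi\lambda\,(\Omega_{A_s}+1-\sigma)\,W.
\end{equation}

In a shell we have $\Omega_{A_s}+1-\sigma\le v(A_s)\le L/h$, so $1\le2\pi\lambda W/(hL)$. By Eq.~(\ref{shell}), the shell occupies a length at most $4\pi\lambda/h^2$ of our interval. At most $2\delta\log_2N$ shells occur, with total length at most
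\[
[1+o(1)]\frac{8\pi\gamma\delta}{h^2\log2}<\frac18 .
\]
Since $A_s$ shrinks as $s$ grows, it is small on the whole interval $J=(\varphi_x-1/8,\varphi_x)$.

On $J$, Eq.~(\ref{budget}) gives $\gamma\Omega_{A_s}\le\log N+4L\log\ell$. As $\sigma\ge\sigma_0$, this means $\Omega_{A_s}+1-\sigma\le CL\log\ell$, and Eq.~(\ref{key}) becomes
\begin{equation}
\label{long}
W\ge cL\,\ell/\log\ell .
\end{equation}
Since $\int_JW\,ds\le\ell$, we get $\int_JL\,ds\le C\log\ell$. We can thus choose one level in the top third of $J$ and one in the bottom third whose groups $A\subseteq A'$ have $L_A,L_{A'}\le C\log\ell$.

Every link that leaves an intermediate level group touches $A'$ and is not internal to $A$. Integrating Eq.~(\ref{long}) over the middle third of $J$ and using Eq.~(\ref{sweep}), we find
\[
I_{A'}+L_{A'}-I_A\ge c\,\ell/\log\ell .
\]
Moreover, $\Omega_A\ge\sigma_0-1$ by Eq.~(\ref{key}). Inserting this pair in Eq.~(\ref{budget}) gives
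\[
\log N+c\,\ell/\log\ell\le\log N+C(\log\ell)^2,
\]
which is false for large $N$. Hence $|f(\nabla_e\varphi)|<1$ on every link that is not a bridge.

\medskip
We can now collect the results. On a bridge, $|f(\nabla_e\varphi)|=\lambda|\Omega_A-\bar\omega N_A|\le\sigma_b/\sigma$. For $\sigma\ge\sigma_b$, all phase differences across links are therefore at most $\pi/2$ in modulus, and $\varphi$ solves Eq.~(\ref{locked}). For $\sigma>\sigma_b$ they are strictly smaller. The Jacobian of Eq.~(\ref{kuramoto}) is then minus a Laplacian with positive weights, so the state is locally exponentially stable up to a common rotation.

Since $\sigma_b\le\sigma_{\rm cut}\le\sigma_c$ always holds, the cut criterion is exact. Steps a)--e) also apply with $f(t)=f_0(t)=t$, $\kappa=1$ and $\alpha=1-\delta$. At $\sigma=\sigma_0$ they show that the linear flows on cycles are below $\sigma_0<\sigma_b$, so that $\sigma_{\rm lin}=\sigma_b$.

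We have proved the following. {\em Under the assumptions (\ref{assume}), w.h.p.\ a synchronized state exists if and only if $\sigma\ge\sigma_b$, a stable one exists for every $\sigma>\sigma_b$, and}
\begin{equation}
\label{main1}
\sigma_c=\sigma_{\rm cut}=\sigma_{\rm lin}=\max_{A:\,L_A=1}|\Omega_A-\bar\omega N_A|.
\end{equation}
{\em Moreover, with $R$ given by Eq.~(\ref{gamma}),}
\begin{equation}
\label{main2}
\sigma_c=\frac{\log N-\frac32\log\log N}{{\rm arccosh}\,R}+O_P(1),
\end{equation}
{\em and, in probability,}
\begin{equation}
\label{main3}
\frac{\sigma_c}{\sigma_{\rm cl}}\to\frac{\log(2R)}{{\rm arccosh}\,R}>1.
\end{equation}

If $\sum_kk^2p_k<\infty$, the pairing has no loops or multiple links with probability bounded away from zero \cite{simple}. The same statements then hold conditionally on this event.

They also hold for Erd\H{o}s-R\'enyi networks with link probability $\bar k/N$ and $\bar k>1$. To see this, take Poisson degrees in our ensemble. A given simple graph with $M$ links then has probability at least $e^{-\bar kN}\bar k^{2M}/(2M-1)!!$. By Stirling's formula, its Erd\H{o}s-R\'enyi probability is at most $C\exp[(M-M_0)^2/M_0]$ times larger, where $M_0=\bar kN/2$. This factor is bounded in probability, so events of vanishing probability carry over. In this case $g(z)=e^{\bar k(z-1)}$, $z_*=1/\bar k$ and
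\begin{equation}
R=e^{\bar k-1}/\bar k .
\end{equation}
The limit (\ref{main3}) is then about $1.03$ for $\bar k=3$, $1.21$ for $\bar k=2$ and $1.78$ for $\bar k=1.5$. It diverges as $\bar k\to1$.

\section{Conclusions}
\label{sec6}

We have determined the synchronization threshold of a randomly placed bipolar population on the giant component of a sparse random network with leaves. With probability tending to one, it is enough to find the bridges and add up the frequencies on one side of each, which takes a time linear in the number of links. For this ensemble, this proves the exactness of the criteria proposed in Refs.~\cite{lozano} and \cite{dcb}.

We have also calculated how the threshold grows. The logarithmic law and the coefficient $3/2$ in Eq.~(\ref{main2}) are the same for homogeneous and scale-free networks, and the degree distribution enters only through $R$. The cluster estimate of Ref.~\cite{buzna} has the right order but a smaller constant. The reason is visible in Eq.~(\ref{tilt2}): a tree of extreme imbalance contains a fraction $e^{-\gamma}/2R$ of nodes with the minority frequency, so it is not a single cluster. In Erd\H{o}s-R\'enyi networks the resulting error is about three percent at mean degree 3, and it is unbounded near the percolation point.

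These statements are asymptotic in $N$, and they concern the existence and local stability of the synchronized state, not its basin of attraction. They do not cover networks without leaves, networks grown by preferential attachment, or frequencies correlated between neighbors. Finding $\gamma$ as a function of the frequency similarity of Ref.~\cite{buzna} would be a natural continuation.

\end{document}
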